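\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Xbar}{\overline{\mathcal{X}}}
\newcommand{\Bbar}{\overline{\mathcal{B}}}
\newcommand{\Abar}{\overline{\mathcal{A}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\univ}{\mathrm{univ}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\id}{id}

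\title{Seminorms, basis exchange, and limits of tropical linear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Battistella, K\"uhn, Kuhrs, Ulirsch, and Vargas identified the Goldman--Iwahori space of seminorms with the limit of the tropicalizations of all linear embeddings of a projective space. We give a short elementary proof, valid over every complete non-Archimedean field. A basis exchange shows that on a finite set of vectors any seminorm agrees with a diagonalizable one. This replaces the passage to a spherical completion, and an explicit continuous inverse replaces the compactness argument. The same exchange lemma yields their faithful tropicalization theorem and their description of the space of seminorms by the universal realizable valuated matroid.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

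Fix a field $K$ that is complete for a non-Archimedean absolute value, which is allowed to be trivial. By a theorem of Payne \cite{Payne}, the Berkovich space of a quasi-projective variety over $K$ can be reassembled from the tropicalizations of its embeddings into toric varieties. Battistella, K\"uhn, Kuhrs, Ulirsch, and Vargas \cite{BKKUV} determined what one obtains from the \emph{linear} embeddings of $\PP^r$ alone. The answer is the Goldman--Iwahori space $\Xbar_r(K)$, which consists of the non-zero seminorms on $W=(K^{r+1})^\ast$ up to scaling. Its diagonalizable points form the bordified Bruhat--Tits building $\Bbar_r(K)$. The purpose of this article is to give a simpler proof of their result.

A linear embedding $\iota=[f_0:\cdots:f_n]\colon\PP^r\hookrightarrow\PP^n$ is given by linear forms $f_i$ that span $W$. Evaluating seminorms on these forms defines a map $\pi_\iota\colon\Xbar_r(K)\to\TP^n$. An object of the index category $I$ is such an embedding together with a torus-invariant open set $U\subseteq\PP^n$ containing its image. Morphisms are the linear toric morphisms $U\to U'$ that commute with the embeddings.

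\begin{maintheorem}[{\cite[Theorem A]{BKKUV}}]\label{thmA}
Each $\pi_\iota$ has image $\Trop(\PP^r,\iota)$, and together these maps define a homeomorphism
\[
\pi\colon\Xbar_r(K)\longrightarrow\varprojlim_{\iota\in I}\Trop(\PP^r,\iota).
\]
\end{maintheorem}

The difficulty is that $\Trop(\PP^r,\iota)$ is defined by \emph{multiplicative} seminorms on the symmetric algebra $S^\bullet W$, so it is not clear that $\pi_\iota$ takes values in it. In \cite{BKKUV} this is settled by proving that the restriction map $\tau\colon(\PP^r)^{\an}\to\Xbar_r(K)$ is surjective. That argument uses Krull's existence theorem for spherically complete extensions, the diagonalizability of norms over such fields, the theory of ground field extension for norms \cite{BE}, and the section of $\tau$ from \cite{RTW2}. The compactness of $(\PP^r)^{\an}$ is then used to see that the continuous bijection $\pi$ is a homeomorphism.

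We need none of these results. An embedding involves only finitely many linear forms, so it is enough to match a seminorm with a multiplicative one on a finite set. One basis exchange (Lemma~\ref{exchange}) and Gauss's lemma achieve this over $K$ itself, with no case distinction for kernels or for the trivial absolute value. We then write down the inverse of $\pi$ by a formula that is visibly continuous. The surjectivity of $\tau$ and the compactness of $\Xbar_r(K)$ become consequences (Remark~\ref{tau}).

The proof of Theorem~\ref{thmA} occupies Sections~\ref{sec:exchange}--\ref{sec:limit}. In Sections~\ref{sec:section} and~\ref{sec:matroid} we deduce the other two main results of \cite{BKKUV} from the same lemma.

\begin{maintheorem}[{\cite[Theorem B]{BKKUV}}]\label{thmB}
For every linear embedding $\iota$ there is a canonical piecewise linear embedding $J\colon\Trop(\PP^r,\iota)\to\Bbar_r(K)$ with $\pi_\iota\circ J=\id$. Its image is the union of the compactified apartments of the bases contained in $f_0,\ldots,f_n$.
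\end{maintheorem}

\begin{maintheorem}[{\cite[Theorem C]{BKKUV}}]\label{thmC}
The tropical linear space of the valuated matroid $w_{\univ}=\val\circ\det$ on the ground set $W$ is equal to $\Xbar_r(K)$, as a topological space.
\end{maintheorem}

The tools are not new. The exchange step is the usual non-Archimedean form of Steinitz exchange, and Lemma~\ref{exchange} is a version of the known fact that quotients of diagonalizable norms are diagonalizable (see \cite[Section 1]{BE}). The closest earlier argument is that of Draisma and Postinghel \cite[Theorem 2.1]{DP}. They lift a point of a tropicalized linear space to a Gauss seminorm in a suitable basis, which they find from an initial degeneration after extending the ground field. Their point is assumed to lie in the tropicalization, which is what we have to prove. In Section~\ref{sec:section} we borrow their way of gluing these lifts by a maximality property. The pieces being glued are Rinc\'on's local tropical linear spaces \cite{Rincon} (see also \cite{DT}), as in \cite{BKKUV}. The idea of recovering the value of a seminorm at $f$ from an embedding that has $f$ as a coordinate comes from \cite{Payne} and is also used in \cite{BKKUV}. Our contribution is the observation that the exchange lemma suffices for all three theorems. For later developments we refer to \cite{KK} for signed seminorms, to \cite{GKMV} for bend relations, and to \cite{KMS} for limit theorems in the language of bands.

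\subsection*{Conventions}
The standard basis of $W$ is $e_0,\ldots,e_r$, and $[n]=\{0,\ldots,n\}$. We use multiplicative coordinates on tropical projective space, so that $\TP^n=(\R_{\geq0}^{n+1}\setminus\{0\})/\R_{>0}$. The additive coordinates of \cite{BKKUV} are $u_i=-\log a_i$, and $\val=-\log|\cdot|$.

\section{Seminorms and basis exchange}\label{sec:exchange}

A \emph{seminorm} is a function $p\colon W\to\R_{\geq0}$ with $p(\lambda f)=|\lambda|\,p(f)$ and $p(f+g)\leq\max\{p(f),p(g)\}$ for all $\lambda\in K$ and $f,g\in W$. It is a \emph{norm} if it vanishes only at $0$. We give the set of non-zero seminorms the topology of pointwise convergence. Its quotient by $\R_{>0}$ is $\Xbar_r(K)$, and the class of $p$ is written $[p]$.

Let $f_0,\ldots,f_n$ span $W$, with zeros and repetitions permitted. We call $B\subseteq[n]$ a \emph{basis} if $(f_b)_{b\in B}$ is a basis of $W$. A basis $B$ and a vector $a\in\R_{\geq0}^{n+1}$ define a seminorm
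\[
p_{B,a}\Big(\sum_{b\in B}\lambda_bf_b\Big)=\max_{b\in B}|\lambda_b|\,a_b .
\]
Seminorms of this shape, for any basis of $W$, are called \emph{diagonalizable}. The ultrametric inequality shows that for every seminorm $q$
\begin{equation}\label{max}
q(f_b)\leq a_b\ \text{ for all }b\in B\qquad\Longrightarrow\qquad q\leq p_{B,a}.
\end{equation}

\begin{lemma}\label{exchange}
For every $a\in\R_{\geq0}^{n+1}$ there is a basis $B$ such that $p_{B,a}(f_i)\leq a_i$ for all $i\in[n]$.
\end{lemma}

\begin{proof}
Choose $B$ so that $\sum_i p_{B,a}(f_i)$ is minimal, and suppose that $p_{B,a}(f_k)>a_k$ for some $k$. Then $k\notin B$. Write $f_k=\sum_{b\in B}\lambda_bf_b$ and pick $c\in B$ with $|\lambda_c|a_c=p_{B,a}(f_k)$. This number is positive, so $\lambda_c\neq0$ and $C=(B\setminus\{c\})\cup\{k\}$ is a basis. From $\lambda_cf_c=f_k-\sum_{b\neq c}\lambda_bf_b$ we get
\[
|\lambda_c|\,p_{C,a}(f_c)=\max\big(\{a_k\}\cup\{|\lambda_b|a_b\mid b\in B\setminus\{c\}\}\big)\leq|\lambda_c|\,a_c .
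\]
For the other $b\in B$ we have $p_{C,a}(f_b)=a_b$. Hence $p_{C,a}\leq p_{B,a}$ by \eqref{max}. Since $p_{C,a}(f_k)=a_k<p_{B,a}(f_k)$, this contradicts the choice of $B$.
\end{proof}

\begin{corollary}\label{finite}
Let $p$ be a seminorm and put $a_i=p(f_i)$. Then there is a basis $B$ such that $p_{B,a}(f_i)=a_i$ for all $i\in[n]$.
\end{corollary}

\begin{proof}
For $B$ as in Lemma~\ref{exchange}, the implication \eqref{max} gives $a_i=p(f_i)\leq p_{B,a}(f_i)\leq a_i$.
\end{proof}

\begin{example}
Let $r=1$, $f_0=e_0$, and $f_i=e_1-\mu_ie_0$ for $i\geq1$. In Corollary~\ref{finite} one can take $B=\{0,j\}$, where $a_j$ is the least of $a_1,\ldots,a_n$. To diagonalize $p$ on all of $W$ in this way, one would have to minimize $p(e_1-\mu e_0)$ over all $\mu\in K$. Such a minimum need not exist unless $K$ is spherically complete, but over a finite set it always does.
\end{example}

\section{Tropicalization of seminorms}\label{sec:trop}

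We recall the definition of the inverse system. A point $z\in(\PP^r)^{\an}$ is represented by a multiplicative seminorm $|\cdot|_z$ on $S^\bullet W$ that extends the absolute value of $K$ and is not identically zero on $W$ (see \cite[Section 2.1.1]{RTW}). For $\iota=[f_0:\cdots:f_n]$, the subspace $\Trop(\PP^r,\iota)\subseteq\TP^n$ is the image of the map
\[
\trop_\iota\colon(\PP^r)^{\an}\longrightarrow\TP^n,\qquad z\longmapsto\big[\,|f_0|_z:\cdots:|f_n|_z\,\big].
\]
The transition map attached to a morphism $\varphi\colon\iota\to\iota'$ in $I$ is the tropicalization $\varphi^{\trop}$ of $\varphi$ (see \cite[Section 3]{Payne}). It is characterized by
\begin{equation}\label{transition}
\varphi^{\trop}\circ\trop_\iota=\trop_{\iota'} .
\end{equation}
A non-zero seminorm cannot vanish on a spanning set. We therefore have a continuous map
\[
\pi_\iota\colon\Xbar_r(K)\longrightarrow\TP^n,\qquad[p]\longmapsto[\,p(f_0):\cdots:p(f_n)\,].
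\]

\begin{proposition}\label{lift}
For every non-zero seminorm $p$ and every finite set $F\subseteq W$, some point $z\in(\PP^r)^{\an}$ has a representative with $|f|_z=p(f)$ for all $f\in F$. Consequently, the image of $\pi_\iota$ is $\Trop(\PP^r,\iota)$, and $\varphi^{\trop}\circ\pi_\iota=\pi_{\iota'}$ for every morphism $\varphi\colon\iota\to\iota'$.
\end{proposition}

\begin{proof}
Enlarge $F$ to a spanning family $f_0,\ldots,f_n$ and take $a$ and $B$ from Corollary~\ref{finite}. Then $S^\bullet W$ is the polynomial ring in the $f_b$ with $b\in B$. In multi-index notation, with $0^0=1$, set
\[
\Big|\sum_m\gamma_mf^m\Big|_z=\max_m|\gamma_m|\,a^m .
\]
This seminorm is multiplicative by Gauss's lemma. (Given two polynomials of non-zero value, take in each the lexicographically last term of maximal value. The product of these two terms is strictly larger in value than every other contribution to the same monomial.) It restricts to $p_{B,a}$ on $W$, so it agrees with $p$ on $f_0,\ldots,f_n$.

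If $F$ contains the coordinates of $\iota$, then $\pi_\iota[p]=\trop_\iota(z)$ lies in $\Trop(\PP^r,\iota)$. If it also contains those of $\iota'$, then \eqref{transition} gives $\varphi^{\trop}(\pi_\iota[p])=\pi_{\iota'}[p]$. Finally, any point $\trop_\iota(z)$ is the image under $\pi_\iota$ of the restriction of $|\cdot|_z$ to $W$.
\end{proof}

\section{The limit of all linear tropicalizations}\label{sec:limit}

Write $Y=\varprojlim_{\iota\in I}\Trop(\PP^r,\iota)$. By Proposition~\ref{lift}, the $\pi_\iota$ define a continuous map $\pi\colon\Xbar_r(K)\to Y$. Call a seminorm $q$ \emph{normalized} if $\max_i q(e_i)=1$. Every class in $\Xbar_r(K)$ has exactly one normalized representative.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $y=(y_\iota)\in Y$. We say that a normalized seminorm $q$ \emph{fits} $y$ at $\iota$ if $\pi_\iota[q]=y_\iota$.

\emph{Claim:} Given finitely many objects $\iota_j\colon\PP^r\hookrightarrow U_j$ of $I$, some $q$ fits $y$ at all of them.

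Concatenate their coordinates to an embedding $\iota\colon\PP^r\hookrightarrow\PP^N$. Let $U\subseteq\PP^N$ be the set on which, for every $j$, the projection to the $j$-th block of coordinates is defined and lands in $U_j$. It is open, torus-invariant, and contains $\iota(\PP^r)$, so the projections are morphisms $\iota\to\iota_j$ in $I$. By Proposition~\ref{lift} some $q$ fits $y$ at $\iota$, and hence at every $\iota_j$. This proves the claim.

\emph{Construction of the inverse.} For $f\in W$ consider $\iota_f=[e_0:\cdots:e_r:f]\colon\PP^r\hookrightarrow\PP^{r+1}$ and define
\[
p_y(f)=\frac{a_{r+1}}{\max\{a_0,\ldots,a_r\}},\qquad\text{where }\ y_{\iota_f}=[a_0:\cdots:a_{r+1}].
\]
The denominator is positive because $y_{\iota_f}$ comes from a non-zero seminorm. The value $p_y(f)$ depends continuously on $y$, and
\begin{equation}\label{fits}
p_y(f)=q(f)\quad\text{whenever $q$ fits $y$ at $\iota_f$.}
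\end{equation}
By the claim, $p_y$ agrees with a normalized seminorm on any given finite subset of $W$. Each condition defining a normalized seminorm involves only finitely many vectors, so $p_y$ is itself a normalized seminorm. Thus $\sigma(y)=[p_y]$ defines a continuous map $\sigma\colon Y\to\Xbar_r(K)$.

If $y=\pi[q]$ with $q$ normalized, then $p_y=q$ by \eqref{fits}. So $\sigma\circ\pi=\id$. Conversely, given $y\in Y$ and $\iota=[f_0:\cdots:f_n]$, choose $q$ that fits $y$ at $\iota,\iota_{f_0},\ldots,\iota_{f_n}$. Then \eqref{fits} gives $\pi_\iota[p_y]=\pi_\iota[q]=y_\iota$. So $\pi\circ\sigma=\id$.
\end{proof}

\begin{remark}
The proof is unchanged if only coordinate projections are admitted as morphisms. It also applies to the full subcategory $I'$ of embeddings with all $f_i\neq0$, if we omit $\iota_f$ for $f=0$ and set $p_y(0)=0$. A seminorm $p$ is a norm exactly when no $\pi_\iota[p]$ with $\iota\in I'$ has a zero coordinate. By restriction we obtain the version of Theorem~\ref{thmA} for the space $\mathcal X_r(K)$ of classes of norms:
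\[
\mathcal X_r(K)\cong\varprojlim_{\iota\in I'}\Trop\big(\iota(\PP^r)\cap\Gm^n\big).
\]
\end{remark}

\begin{remark}\label{tau}
By Theorem~\ref{thmA} the space $\Xbar_r(K)$ is Hausdorff, and by Proposition~\ref{lift} the continuous map $\tau\colon(\PP^r)^{\an}\to\Xbar_r(K)$ has dense image. Since $(\PP^r)^{\an}$ is compact \cite[Theorems 3.4.8 and 3.5.3]{Berkovich}, it follows that $\tau$ is surjective and $\Xbar_r(K)$ is compact. Neither fact is used in this article.
\end{remark}

\section{A section of the tropicalization map}\label{sec:section}

Fix $\iota=[f_0:\cdots:f_n]$. The \emph{compactified apartment} $\Abar(B)\subseteq\Bbar_r(K)$ of a basis $B$ consists of the classes of the non-zero seminorms $p_{B,a}$. It is parametrized by $[a_b]_{b\in B}\in\TP^r$. As in \cite{BKKUV}, a map $\Trop(\PP^r,\iota)\to\Bbar_r(K)$ is called \emph{piecewise linear} if its domain is a finite union of subcomplexes, each of which is sent into one compactified apartment by a map that is piecewise linear in additive coordinates.

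\begin{proof}[Proof of Theorem~\ref{thmB}]
For a basis $B$ write $f_i=\sum_{b\in B}\lambda^B_{ib}f_b$ and consider the closed set
\[
T_B=\Big\{[a]\in\TP^n\ \Big|\ a_i=\max_{b\in B}|\lambda^B_{ib}|\,a_b\ \text{ for all }i\in[n]\Big\}.
\]
The equations say that $p_{B,a}(f_i)=a_i$. Hence $\pi_\iota$ restricts to a bijection $\Abar(B)\to T_B$, with continuous inverse $J_B[a]=[p_{B,a}]$. In the coordinates of the apartment, $J_B$ is the linear projection $[a]\mapsto[a_b]_{b\in B}$.

By Corollary~\ref{finite} and Proposition~\ref{lift}, the union of the $T_B$ is $\Trop(\PP^r,\iota)$. They are subcomplexes of the polyhedral subdivision that the finitely many hyperplanes $u_i-u_b=\val\lambda^B_{ib}$, for all $B$, $i\notin B$, and $b\in B$ with $\lambda^B_{ib}\neq0$, induce on the strata of $\TP^n$.

For $[a]\in T_B$, the implication \eqref{max} shows that $p_{B,a}$ is the \emph{largest} seminorm with value $a_i$ at $f_i$ for all $i$. This description does not involve $B$. So the $J_B$ glue to a canonical piecewise linear map $J$ with image $\bigcup_B\Abar(B)$. It is continuous because the $T_B$ form a finite closed cover, and it is an embedding because $\pi_\iota$ is a continuous left inverse.
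\end{proof}

\section{The universal valuated matroid}\label{sec:matroid}

In multiplicative coordinates, the tropical linear space of $w_{\univ}$ consists of the non-zero functions $\alpha\colon W\to\R_{\geq0}$, up to scaling, such that for every set $S\subseteq W$ with $r+2$ elements
\begin{equation}\label{circuit}
\max_{f\in S}\ |\det(S\setminus\{f\})|\cdot\alpha(f)\quad\text{is attained at least twice.}
\end{equation}
It carries the coarsest topology for which the restriction maps to $\TP^{E}$ are continuous, where $E$ runs over the finite spanning subsets of $W$.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Cramer's rule, $\sum_{f\in S}\pm\det(S\setminus\{f\})\,f=0$ for suitable signs. In a vanishing sum no term has strictly larger seminorm than all the others. Thus every seminorm satisfies \eqref{circuit}.

Conversely, let $\alpha$ satisfy \eqref{circuit}. Let $f_0,\ldots,f_n$ be distinct vectors spanning $W$, put $a_i=\alpha(f_i)$, and take $B$ from Lemma~\ref{exchange}. For $k\notin B$ write $f_k=\sum_{b\in B}\lambda_bf_b$ and let $S=\{f_k\}\cup\{f_b\mid b\in B\}$. After division by $|\det(f_b)_{b\in B}|$, the terms in \eqref{circuit} are $a_k$ and the $|\lambda_b|a_b$. By the choice of $B$, the term $a_k$ is maximal. It must therefore equal one of the others, which means that $a_k=p_{B,a}(f_k)$. The same equality holds trivially for $k\in B$. So $\alpha$ agrees with a seminorm on every finite set, and hence is a seminorm.

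It remains to compare the topologies. The restriction maps are among the $\pi_\iota$, so they are continuous on $\Xbar_r(K)$. In the other direction, the normalized value $\alpha(f)/\max_i\alpha(e_i)$ is a continuous function of the restriction of $[\alpha]$ to $\{e_0,\ldots,e_r,f\}$.
\end{proof}

\begin{thebibliography}{BKKUV24}

\bibitem[BKKUV24]{BKKUV}
L.~Battistella, K.~K\"uhn, A.~Kuhrs, M.~Ulirsch, and A.~Vargas, \emph{Buildings, valuated matroids, and tropical linear spaces}, J. Lond. Math. Soc. (2) \textbf{109} (2024), no.~1, e12850. arXiv:2304.09146.

\bibitem[Ber90]{Berkovich}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Mathematical Surveys and Monographs, vol.~33, American Mathematical Society, 1990.

\bibitem[BE21]{BE}
S.~Boucksom and D.~Eriksson, \emph{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. \textbf{378} (2021), 107501. arXiv:1805.01016.

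\bibitem[DP16]{DP}
J.~Draisma and E.~Postinghel, \emph{Faithful tropicalisation and torus actions}, Manuscripta Math. \textbf{149} (2016), 315--338. arXiv:1404.4715.

\bibitem[DT98]{DT}
A.~Dress and W.~Terhalle, \emph{The tree of life and other affine buildings}, Doc. Math., Extra Vol. ICM III (1998), 565--574.

\bibitem[GKMV26]{GKMV}
J.~Giansiracusa, K.~K\"uhn, S.~Mereta, and E.~Vital, \emph{Three lectures on tropical algebra}, arXiv:2602.08664.

\bibitem[KK24]{KK}
K.~K\"uhn and A.~Kuhrs, \emph{The signed Goldman--Iwahori space and real tropical linear spaces}, arXiv:2407.02619.

\bibitem[KMS26]{KMS}
A.~Kuhrs, A.~Mart\'inez M\'endez, and P.~Souza, \emph{On bands and limit theorems in tropical geometry}, arXiv:2605.07991.

\bibitem[Pay09]{Payne}
S.~Payne, \emph{Analytification is the limit of all tropicalizations}, Math. Res. Lett. \textbf{16} (2009), 543--556.

\bibitem[RTW11]{RTW}
B.~R\'emy, A.~Thuillier, and A.~Werner, \emph{Bruhat--Tits buildings and analytic geometry}, arXiv:1110.1362.

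\bibitem[RTW12]{RTW2}
B.~R\'emy, A.~Thuillier, and A.~Werner, \emph{Bruhat--Tits theory from Berkovich's point of view. II. Satake compactifications of buildings}, J. Inst. Math. Jussieu \textbf{11} (2012), 421--465.

\bibitem[Rin13]{Rincon}
F.~Rinc\'on, \emph{Local tropical linear spaces}, Discrete Comput. Geom. \textbf{50} (2013), 700--713. arXiv:1211.5338.

\end{thebibliography}

\end{document}
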